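\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Op}{\mathsf{Open}}
\newcommand{\Cl}{\mathsf{Closed}}

\begin{document}

\title{Percolation games with independent payoffs and no limit value}
\author{Claude}
\date{Autonomous unpublished manuscript}
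\keywords{Percolation game, limit value, oriented percolation, Hamilton--Jacobi equation}
\subjclass[2020]{91A25, 60K35, 35F21, 35B27}

\begin{abstract}
We show that a percolation game with i.i.d.\ payoffs need not have a limit value, so that orientation cannot be removed from the convergence theorem of Garnier and Ziliotto. In our example, a nearest-neighbor game on $\Z^2$, the $n$-stage value almost surely oscillates between $0$ and $1$ along every deterministic subsequence. We obtain similar oscillations for a Hamilton--Jacobi equation. The dimension is optimal among nearest-neighbor games: on $\Z$, their values converge as soon as the payoffs are stationary.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GZ}, Garnier and Ziliotto introduced percolation games as a discrete model for the stochastic homogenization of Hamilton--Jacobi equations. Two players move a token on $\Z^d$ through a field $g$ of random payoffs, and the value $v_n$ of the $n$-stage game is determined by
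\begin{align}\label{e.T}
    nv_n=\sT^n0,\qquad\text{where}\quad (\sT f)(z)=\max_{i\in I}\min_{j\in J}\big\{g(z,i,j)+f(z+q(i,j))\big\}.
\end{align}
The basic question is whether $v_n$ converges. By \cite[Theorem~2.3]{GZ}, it does so almost surely if the payoffs are i.i.d.\ and the game is oriented, meaning that all displacements $q(i,j)$ lie in one open half-space. This theorem has been extended to classes of acyclic graphs in \cite{ALMSZ} and to differential games in \cite{DSZ}.

Whether independence alone is sufficient has remained open. Without orientation, the token can visit a site many times, and the concentration argument behind these results breaks down. The one-player case is studied in \cite{GV}. In \cite{SZ}, Sep\'ulveda and Ziliotto analyzed a particular non-oriented game on $\Z^2$ with the limit superior of the average payoff as the criterion, and showed that its value detects the critical parameter of oriented percolation. They asked, for that game, whether $v_n$ converges and whether the limit inferior gives the same value \cite[Section~8]{SZ}.

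In the known examples of non-convergence, a sequence of growing scales is built into the model. The game in \cite[Theorem~2.4]{GZ} and the Hamiltonians in \cite{Z,FS} live in environments with long-range dependence. The example in \cite[Section~2]{ALMSZ} has independent payoffs but is played on a tree whose branching changes from one scale to the next.

Here, we show that independence is not sufficient, even if the limit is allowed to be random and to depend on the initial position. Our game is played on $\Z^2$, with three actions for one player and two for the other. We also show that no nearest-neighbor example exists on $\Z$.

The large scales in our example come from critical oriented percolation, through the box-crossing property of Duminil-Copin, Tassion and Teixeira \cite{DTT}. Player~1 is paid for moving forward. Player~2 may refuse a forward move, and she profits from doing so exactly when the bond is closed. Player~1 may also retreat, but then Player~2 chooses the direction. She can therefore make him retrace his steps, which prevents him from joining many critical clusters into one long path. On the other hand, by planarity, she cannot lead the token out from between two open paths with a common origin. The value is thus decided by crossing events at a scale comparable to $n$, and these remain random at every scale.

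\subsection{Definitions and the main result}

\subsubsection{Percolation games}
A \textit{percolation game} on $\Z^d$ consists of nonempty finite sets $I,J$, a map $q:I\times J\to\Z^d$, and a random function $g:\Z^d\times I\times J\to[-1,1]$ whose law is invariant under translations of $\Z^d$. The game is \textit{i.i.d.}\ if the arrays $g(z,\cdot,\cdot)$, $z\in\Z^d$, are independent. It is \textit{nearest-neighbor} if $q$ takes values in $\{0,\pm e_1,\dots,\pm e_d\}$.

Both players know $g$ and observe all past actions. The token starts at $z_0=z$. At stage $k\geq1$, Player~1 chooses $i_k\in I$, and then Player~2, knowing $i_k$, chooses $j_k\in J$. Player~2 pays $g_k=g(z_{k-1},i_k,j_k)$ to Player~1, and the token moves to $z_k=z_{k-1}+q(i_k,j_k)$. We set $S_n=g_1+\dots+g_n$.

We denote by $v_n(z)$ the value of the game with payoff $S_n/n$, which is given by \eqref{e.T}. For $\lambda\in(0,1)$, we denote by $v^\lambda(z)$ the value of the game with payoff $\lambda\sum_{k\geq1}(1-\lambda)^{k-1}g_k$. It is the unique bounded solution of
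\begin{align}\label{e.discount}
    v^\lambda=\lambda\,\sT\left(\tfrac{1-\lambda}{\lambda}v^\lambda\right).
\end{align}

\subsubsection{The planar game}
A \textit{bond} is a pair $(z,z+e_i)$ with $z\in\Z^2$ and $i\in\{1,2\}$. Let $p_c$ be the critical parameter of oriented bond percolation on $\Z^2$. We declare each bond \textit{open} with probability $p_c$ and \textit{closed} otherwise, independently. We set $\eta_i(z)=1$ if $(z,z+e_i)$ is open, and $\eta_i(z)=-1$ if it is closed.

\begin{definition}\label{d.game}
The game $\Gamma$ on $\Z^2$ has $I=\{1,2,3\}$, $J=\{1,2\}$, and the following displacements and payoffs, with rows indexed by $i$ and columns by $j$:
\begin{align*}
    q=\begin{pmatrix} e_1&0\\ e_2&0\\ -e_1&-e_2\end{pmatrix},
    \qquad
    g(z,\cdot,\cdot)=\begin{pmatrix} 1&\eta_1(z)\\ 1&\eta_2(z)\\ -1&-1\end{pmatrix}.
\end{align*}
\end{definition}

This game is i.i.d.\ and nearest-neighbor. When $i\in\{1,2\}$, we say that Player~1 \textit{proposes} the bond $(z,z+e_i)$, and that Player~2 \textit{accepts} ($j=1$) or \textit{refuses} ($j=2$). When $i=3$, we say that Player~1 \textit{retreats}.

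\subsubsection{The equation}
Let $\mathcal O\subset\R^2$ be the union of the open bonds, viewed as closed unit segments. For $x,p\in\R^2$, we set
\begin{gather*}
    V(x)=\max\{-1,\,1-4\,\mathsf{dist}_\infty(x,\mathcal O)\},\qquad M(p)=\max\{p_1,p_2\},
    \\
    \sH(x,p)=\max\big\{\min\{M(p),V(x)\},\,-M(p)\big\},
\end{gather*}
where $\mathsf{dist}_\infty$ is the distance in the maximum norm. Then $\sH$ is Lipschitz on $\R^2\times\R^2$, and $\sH(x,\cdot)$ depends only on the bonds within distance $\frac12$ of $x$. We consider
\begin{align}\label{e.hj}
    \begin{cases}
    \partial_tu-\sH(x,\nabla u)=0,&\text{on $(0,\infty)\times\R^2$},\\
    u(0,x)=x_1+x_2,&\text{for $x\in\R^2$}.
    \end{cases}
\end{align}
By its solution, we mean the unique viscosity solution such that $u(t,x)-x_1-x_2$ is bounded and uniformly continuous on $[0,T]\times\R^2$ for every $T>0$.

\begin{theorem}\label{t}
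The following holds.
\begin{enumerate}
\setlength\itemsep{0.8em}
\item\label{i.plane} (Non-convergence in the plane)

\smallskip\noindent
In the game $\Gamma$, for all deterministic sequences $n_k\to\infty$ and $\lambda_k\to0$, we have almost surely, for every $z\in\Z^2$,
\begin{align}\label{e.main}
\begin{split}
    \liminf_{k\to\infty}v_{n_k}(z)&=\liminf_{k\to\infty}v^{\lambda_k}(z)=0,\\
    \limsup_{k\to\infty}v_{n_k}(z)&=\limsup_{k\to\infty}v^{\lambda_k}(z)=1.
\end{split}
\end{align}
Moreover, $\Gamma$ has the following properties.
\begin{enumerate}
\setlength\itemsep{0.4em}
    \item\label{i.points} (Limit points) Almost surely, the set of limit points of $(v_n(z))_{n\geq1}$ is $[0,1]$. No subsequence of $(v_n(z))_{n\geq1}$ converges in probability.
    \item\label{i.conc} (Absence of concentration) For every $\eps>0$,
    \begin{align}\label{e.conc}
        \liminf_{n\to\infty}\P(v_n(0)<\eps)>0,\qquad \liminf_{n\to\infty}\P(v_n(0)>1-\eps)>0.
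    \end{align}
    \item\label{i.infinite} (Infinite horizon) Almost surely, from every initial position, the game with payoff $\limsup_nS_n/n$ has value $1$, and the game with payoff $\liminf_nS_n/n$ has value $0$.
\end{enumerate}

\item\label{i.hj} (Non-convergence for the equation)

\smallskip\noindent
Let $u$ be the solution of \eqref{e.hj}. For every deterministic sequence $t_k\to\infty$, we have almost surely, for every $z\in\Z^2$,
\begin{align*}
    \liminf_{k\to\infty}\frac{u(t_k,z)}{t_k}\leq0,\qquad \limsup_{k\to\infty}\frac{u(t_k,z)}{t_k}=1.
\end{align*}

\item\label{i.line} (Convergence on the line)

\smallskip\noindent
In every nearest-neighbor percolation game on $\Z$, i.i.d.\ or not, the limits $\lim_{n\to\infty}v_n(z)$ and $\lim_{\lambda\to0}v^\lambda(z)$ almost surely exist and coincide, for every $z\in\Z$.
\end{enumerate}
\end{theorem}

For $d\geq3$, one can play $\Gamma$ in the planes parallel to $e_1$ and $e_2$. Hence, the values of all i.i.d.\ nearest-neighbor games on $\Z^d$ converge almost surely if and only if $d=1$.

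For a non-coercive Hamiltonian such as $V(x)$ itself, the limit of $u(t,x)/t$ can be random and depend on $x$. The point of Part~\eqref{i.hj} is that even such a limit need not exist. Part~\eqref{i.line} is a counterpart, without coercivity, of the one-dimensional homogenization theorems in \cite{ATY,G}.

We now deduce the theorem from the results of the later sections.

\begin{proof}
The relations \eqref{e.main} and \eqref{e.conc} are proved in Proposition~\ref{p.osc}. Since $|v_{n+1}-v_n|\leq\frac2{n+1}$, the limit points of $(v_n(z))_{n\geq1}$ form an interval, which is $[0,1]$ by \eqref{e.main}. A subsequence converging in probability would contain a deterministic subsequence converging almost surely, and this is excluded by \eqref{e.main}. This gives \eqref{i.points}.

For \eqref{i.infinite}, let Player~1 play in blocks. If a block starts at $y$ after $t$ stages, he chooses $n\geq(t+1)^2$ with $v_n(y)\geq1-\frac1{t+1}$ and follows an optimal strategy of the $n$-stage game. This ensures $\limsup_nS_n/n=1$, which is the largest possible payoff. In the same way, Player~2 can ensure $\liminf_nS_n/n\leq0$. By Lemma~\ref{l.loss}, Player~1 can ensure $\liminf_nS_n/n\geq0$.

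For Part~\eqref{i.hj}, fix $K\geq1$ and set $m_k=\lceil t_k/K\rceil$. By Proposition~\ref{p.ladder} and Proposition~\ref{p.hj}, the limit inferior is almost surely at most $2/K$, and the limit superior lies in $[1-4/K,1]$. We then let $K\to\infty$.

Part~\eqref{i.line} follows from Proposition~\ref{p.line} and translation invariance.
\end{proof}

\begin{remark}
If every payoff is changed by at most $\eps$, then so is $v_n$. By rescaling $g$ and adding small independent noise, we therefore obtain games without a limit value in which all the variables $g(z,i,j)$ are independent and have smooth densities. Theorem~\ref{t} does not decide whether the expectation of $v_n$ converges in every i.i.d.\ game, nor does it cover games on $\Z$ with longer jumps or the particular game of \cite{SZ}.
\end{remark}

\subsection{Organization of the paper}
In Section~\ref{s.prelim}, we construct two families of crossing events, called ladders, and record an ergodic lemma. In Section~\ref{s.game}, we turn each kind of ladder into a strategy for one of the players. The equation \eqref{e.hj} is treated in Section~\ref{s.hj}, and games on the line in Section~\ref{s.line}.

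\subsubsection{Additional notation and convention}
For $x\in\R^2$, we call $\h(x)=x_1+x_2$ the \textit{height} of $x$ and $\xi(x)=x_1-x_2$ its \textit{abscissa}. The words ``left'', ``right'', ``bottom'' and ``top'' refer to these coordinates, and so do boxes: the box $[a,a']\times[s,s']$ is the set $\{z\in\Z^2:a\leq\xi(z)\leq a',\ s\leq\h(z)\leq s'\}$. A \textit{path} is a sequence of sites with steps in $\{e_1,e_2\}$. Each step raises the height by $1$ and changes the abscissa by $\pm1$. A path is \textit{open} (resp., \textit{closed}) if all its bonds are so.

\section{Preliminary results}\label{s.prelim}

We first define open and closed ladders and show in Proposition~\ref{p.ladder} that both occur at infinitely many scales. Lemmas~\ref{l.open} and~\ref{l.closed} extract the geometric properties used in Sections~\ref{s.game} and~\ref{s.hj}. Lemma~\ref{l.maps} is independent of these and is needed only in Section~\ref{s.line}.

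\subsection{Ladders}
A box is \textit{crossed vertically} if it contains an open path from its bottom to its top. Crossings from left to right and from right to left are defined similarly. We use the following box-crossing property at $p_c$.

\begin{theorem}[{\cite[Theorem~1.3]{DTT}}]\label{t.box}
There are $c\in(0,1)$ and integers $w_m$ such that, for all sufficiently large $m$, each of the following events has probability at least $c$:
\begin{itemize}
    \item $[0,w_m]\times[0,3m]$ is crossed vertically;
    \item $[0,w_m]\times[0,3m]$ is not crossed from left to right;
    \item $[0,3w_m]\times[0,m]$ is crossed from left to right;
    \item $[0,3w_m]\times[0,m]$ is not crossed vertically.
\end{itemize}
\end{theorem}

The first box contains $w_m$ bonds between any two consecutive heights. Hence, $c\leq(1-(1-p_c)^{w_m})^{3m}$, which forces $w_m\to\infty$.

Henceforth, $m\geq4$ is large enough that Theorem~\ref{t.box} applies and $w_m\geq8$. We write
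\begin{align*}
    w=w_m,\qquad a=2\lfloor w/8\rfloor,\qquad b=2\lfloor m/4\rfloor,\qquad s_j=b+2jm\quad(j\in\Z).
\end{align*}
The integers $a,b,s_j$ are even, and we have $0<a\leq w/4$ and $0<b\leq m/2$. We define the \textit{rails} $L_j,R_j$ and the \textit{rungs} $Q_j$ by
\begin{gather*}
    L_j=[-a-w,-a]\times[s_j,s_j+3m],\qquad R_j=[a,a+w]\times[s_j,s_j+3m],\\
    Q_j=[-a-w,a+w]\times[s_j,s_j+m].
\end{gather*}
Thus, $L_j$ and $R_j$ run from the bottom of $Q_j$ to the top of $Q_{j+1}$. None of these boxes meets the window
\begin{align*}
    Z_m=\{z\in\Z^2:|\xi(z)|<a,\ |\h(z)|<b\}.
\end{align*}
Every site belongs to $Z_m$ for all sufficiently large $m$.

\begin{definition}[Ladders]
Let $K\geq1$ be an integer.
\begin{enumerate}
    \item $\Op(m,K)$ is the event that, for every $|j|\leq K$, the rails $L_j$ and $R_j$ are crossed vertically, and the rung $Q_j$ is crossed both from left to right and from right to left.
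    \item $\Cl(m,K)$ is the event that, for every $|j|\leq K$, the rail $L_j$ is not crossed from right to left, the rail $R_j$ is not crossed from left to right, and the rung $Q_j$ is not crossed vertically.
\end{enumerate}
\end{definition}

\begin{proposition}[Recurrence of ladders]\label{p.ladder}
Each of $\Op(m,K)$ and $\Cl(m,K)$ has probability at least $c^{8K+4}$. For every $K$ and every deterministic sequence $m_k\to\infty$, almost surely each of $\Op(m_k,K)$ and $\Cl(m_k,K)$ occurs for infinitely many $k$.
\end{proposition}

\begin{proof}
A vector with even abscissa and even height belongs to $\Z^2$. Hence, $R_j$ is a lattice translate of $[0,w]\times[0,3m]$. Let $a'$ be the even element of $\{a+w,a+w+1\}$. Since $2a+2w+1\leq3w$, the rung $Q_j$ is contained in $Q_j'=[-a',-a'+3w]\times[s_j,s_j+m]$, which is a lattice translate of $[0,3w]\times[0,m]$. A left-to-right crossing of $Q'_j$ contains one of $Q_j$, and a vertical crossing of $Q_j$ is also one of $Q'_j$.

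The reflection $(z_1,z_2)\mapsto(z_2,z_1)$ preserves the law of the bonds, exchanges $L_j$ with $R_j$, and maps $Q_j$ to itself. Therefore, by Theorem~\ref{t.box}, each ladder event is an intersection of at most $4(2K+1)$ events of probability at least $c$. These events are all increasing for $\Op(m,K)$ and all decreasing for $\Cl(m,K)$. The first claim follows from the Harris inequality \cite{H}.

Consequently, with probability at least $c^{8K+4}$, the event $\Op(m_k,K)$ occurs for infinitely many $k$. Since $\Op(m,K)$ does not depend on bonds with an endpoint in $Z_m$, this is a tail event, and Kolmogorov's zero--one law shows that it has probability one. The same argument applies to $\Cl(m_k,K)$.
\end{proof}

\subsection{Geometry of ladders}
The abscissas of two paths at the same height differ by an even integer, and this difference changes by at most $2$ at each step. Hence, two paths cannot exchange their left-right order without sharing a site. We refer to this fact as \textit{planarity}.

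\begin{lemma}[Enclosing paths]\label{l.open}
On $\Op(m,K)$, there are open paths $\pi^-$ and $\pi^+$ such that
\begin{enumerate}
    \item they start from the same site, whose height lies in $[b-2m,-b]$;
    \item at all heights in $[-b,b]$, we have $\xi\leq-a$ on $\pi^-$ and $\xi\geq a$ on $\pi^+$;
    \item both reach the height $b+Km$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose vertical crossings $\ell_j$ of $L_j$ and $r_j$ of $R_j$, and a left-to-right crossing $\sigma_j$ of $Q_j$. Let $k,k'\in\{j-1,j\}\cap[-K,K]$. The paths $\ell_k$ and $r_{k'}$ are present at all heights of $Q_j$. By planarity, $\sigma_j$ meets $\ell_k$ no later than its first visit to the abscissa $-a$, and it meets $r_{k'}$ after that visit.

In particular, $\sigma_{-1}$ meets $\ell_{-1}$ at a site $y$ and later meets $r_{-1}$. Both meetings take place at heights in $[b-2m,b-m]\subset[b-2m,-b]$. Starting from $y$, let $\pi^-$ follow $\ell_{-1}$, and let $\pi^+$ follow $\sigma_{-1}$ and then $r_{-1}$, up to the height $s_0=b$. This gives the first two properties.

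Let $0\leq j\leq K$. An open path that is on $\ell_{j-1}$ at the height $s_j$ can be continued along $\ell_{j-1}$, then $\sigma_j$, and then $r_j$, so that it is on $r_j$ at the height $s_{j+1}$. Using a right-to-left crossing of $Q_j$, we can pass from $r_{j-1}$ to $\ell_j$ in the same way. By induction, both paths extend to the height $s_{K+1}\geq b+Km$.
\end{proof}

\begin{lemma}[Confining set]\label{l.closed}
On $\Cl(m,K)$, for every $z\in Z_m$, there are a finite set $\cA\subset\Z^2$ containing $z$ and a site $z_*\in\cA$ with $\h(z_*)=\h(z)-Km$ such that
\begin{enumerate}
    \item\label{i.forward} if $y\in\cA$ and $(y,y+e_i)$ is open, then $y+e_i\in\cA$;
    \item\label{i.backward} if $y\in\cA\setminus\{z_*\}$, then $y-e_j\in\cA$ for some $j\in\{1,2\}$;
    \item\label{i.height} $\h<b+m$ on $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_0=z,y_1,\dots,y_{Km}=z_*$ be obtained by alternating the steps $-e_1$ and $-e_2$. Let $\cA$ consist of these sites and of all sites that can be reached from them by an open path. The first two properties are clear from this definition, and the finiteness of $\cA$ will follow from the third.

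Let $y$ be one of the sites $y_k$. Then $|\xi(y)|\leq a$ and, since $2b\leq Km$, we have $s_{-K}\leq\h(y)\leq s_0$. Choose $j\in\{-K,\dots,-1\}$ such that $s_j\leq\h(y)\leq s_{j+1}$. Suppose that an open path from $y$ reaches the height $s_{j+1}+m=s_j+3m$, and stop it there. This path cannot reach the abscissa $a+w$, since it would then contain a left-to-right crossing of $R_j$. Similarly, it cannot reach $-a-w$. Hence, its last $m$ steps cross $Q_{j+1}$ vertically, which is a contradiction. Since $s_{j+1}+m\leq b+m$, this proves \eqref{i.height}.
\end{proof}

\subsection{Random maps of a finite set}
The next lemma rests on the classical device of considering compositions of minimal rank. We include the proof because we need convergence from every initial point.

\begin{lemma}\label{l.maps}
Let $E\subset\R$ be finite, and let $(\phi_x)_{x\in\Z}$ be a stationary sequence of random maps from $E$ to $E$. Almost surely, for every $\alpha\in E$, the averages
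$\frac1L\sum_{x=1}^{L}\phi_x\circ\dots\circ\phi_1(\alpha)$
converge as $L\to\infty$.
\end{lemma}

\begin{proof}
By ergodic decomposition, we may assume that the sequence is ergodic. For $x<y$, set $E_{x,y}=\phi_y\circ\dots\circ\phi_{x+1}(E)$. Let $\rho$ be the least integer such that $|E_{0,y}|=\rho$ with positive probability for some $y\geq1$. Almost surely, all the sets $E_{x,y}$ have at least $\rho$ elements, and compositions of rank $\rho$ occur arbitrarily far to the left and to the right.

It follows that $E_y=\bigcap_{x<y}E_{x,y}$ has $\rho$ elements and equals $E_{x,y}$ for all sufficiently negative $x$. Hence, $\phi_{y+1}$ is a bijection from $E_y$ onto $E_{y+1}$. Writing $\theta$ for the shift, we see that $(\phi,\alpha)\mapsto(\theta\phi,\phi_1(\alpha))$ preserves the probability measure under which $\alpha$ is uniform on $E_0$ given $\phi$. By the Birkhoff theorem and stationarity, the averages almost surely converge along every orbit started in $E_y$ at time $y$, for every $y$.

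For large $y$, the set $E_{0,y}$ contains $E_y$ and has $\rho$ elements, so that $E_{0,y}=E_y$. Therefore, every orbit started at time $0$ is eventually of the preceding kind.
\end{proof}

\section{Oscillation of the value}\label{s.game}

Throughout this section, we work with the game $\Gamma$. Proposition~\ref{p.strategies} provides a strategy for Player~1 on an open ladder and for Player~2 on a closed ladder. Lemma~\ref{l.loss} gives a lower bound valid at all times. We combine them in Proposition~\ref{p.osc}.

We will use the following consequence of Definition~\ref{d.game}:
\begin{align}\label{e.accounting}
    g_k=\h(z_k)-\h(z_{k-1})+
    \begin{cases}
    1,&\text{if an open bond is refused at stage $k$},\\
    -1,&\text{if a closed bond is refused at stage $k$},\\
    0,&\text{otherwise}.
    \end{cases}
\end{align}

\subsection{Strategies}

\begin{proposition}[Strategies on ladders]\label{p.strategies}
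Let the token start at $z\in Z_m$.
\begin{enumerate}
    \item On $\Op(m,K)$, Player~1 has a strategy ensuring $S_n\geq n-4m$ for all $n\leq Km$.
    \item On $\Cl(m,K)$, Player~2 has a strategy ensuring $S_n\leq2m$ for all $n\leq Km$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(1). Let $\pi^\pm$ be given by Lemma~\ref{l.open}. Player~1 retreats until the token is on $\pi^-$ or $\pi^+$. Each retreat lowers the height by one. Initially, the token lies strictly between the two paths. By planarity, whatever Player~2 does, it remains strictly between them until it hits one of them. Since the paths coincide at a height that is at least $b-2m$, and since $\h(z)<b$, this takes at most $2m$ stages.

From then on, Player~1 always proposes the next bond of the path that was hit. This bond is open, so he receives $1$ whether or not Player~2 accepts. As the path reaches the height $b+Km$, he can continue in this way until stage $Km$. Hence, at most $2m$ of the first $Km$ payoffs equal $-1$, and the others equal $1$.

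Part~(2). Let $\cA$ and $z_*$ be given by Lemma~\ref{l.closed}. Player~2 accepts open bonds and refuses closed ones. When Player~1 retreats from $y\in\cA\setminus\{z_*\}$, she chooses $j$ such that $y-e_j\in\cA$. The token needs at least $Km$ stages to reach $z_*$. Hence, this strategy is defined during the first $Km$ stages and keeps the token in $\cA$. Since no open bond is refused, \eqref{e.accounting} yields
\begin{align*}
    S_n\leq\h(z_n)-\h(z)\leq(b+m)+b\leq2m,\quad\forall n\leq Km.
\end{align*}
This completes the proof.
\end{proof}

\begin{lemma}[Bounded loss]\label{l.loss}
Almost surely, for every initial position $z$, there are $C_z<\infty$ and a strategy of Player~1 ensuring $S_n\geq-C_z$ for all $n$.
\end{lemma}

\begin{proof}
Let $D_z$ be the supremum of the lengths of closed paths ending at $z$. The expected number of such paths of length $k$ is $(2(1-p_c))^k$. Since $p_c>\frac12$ (see \cite{D}), almost surely $D_z$ is finite for every $z$.

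Player~1 keeps a marked site, initially $z$. When the token is at the marked site $y$, he retreats, and the token moves to some $y-e_j$. If $(y-e_j,y)$ is closed, he moves the mark to $y-e_j$. If it is open, he proposes this bond until it is accepted. The marked site is always joined to $z$ by a closed path, so the height of the token never falls below $\h(z)-D_z-1$. Since no closed bond is proposed, \eqref{e.accounting} gives $S_n\geq-D_z-1$.
\end{proof}

\subsection{Values}

\begin{proposition}[Oscillation]\label{p.osc}
For all deterministic sequences $n_k\to\infty$ and $\lambda_k\to0$, almost surely \eqref{e.main} holds for every $z\in\Z^2$. In addition, \eqref{e.conc} holds for every $\eps>0$.
\end{proposition}

\begin{proof}
\textit{Step~1 (finite horizon).}
Fix $K\geq1$. Given a large $n$, set $m=\lceil n/K\rceil$. For $z\in Z_m$, Proposition~\ref{p.strategies} gives
\begin{align*}
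    v_n(z)\geq1-\frac{4m}n\quad\text{on $\Op(m,K)$},\qquad
    v_n(z)\leq\frac{2m}n\quad\text{on $\Cl(m,K)$}.
\end{align*}
As $n\to\infty$, we have $m/n\to1/K$. Choosing $K>4/\eps$, we obtain \eqref{e.conc} from the first claim in Proposition~\ref{p.ladder}. The second claim, applied to $m_k=\lceil n_k/K\rceil$, shows that almost surely, for all $z$ and $K$,
\begin{align*}
    \limsup_{k\to\infty}v_{n_k}(z)\geq1-\frac4K,\qquad\liminf_{k\to\infty}v_{n_k}(z)\leq\frac2K.
\end{align*}
By Lemma~\ref{l.loss}, we also have $-C_z/n\leq v_n(z)\leq1$. Letting $K\to\infty$, we obtain the assertions on $v_{n_k}$.

\textit{Step~2 (discounted values).}
If all partial sums of $\alpha_1,\dots,\alpha_N$ are at most $C$, then summation by parts gives $\sum_{l=1}^N(1-\lambda)^{l-1}\alpha_l\leq C$. Set $m=\lceil(\lambda\sqrt K)^{-1}\rceil$ and $N=Km$. The stages after $N$ have total weight $(1-\lambda)^N\leq e^{-\sqrt K}$. Applying the preceding inequality to $1-g_l$ and to $g_l$, under the two strategies in Proposition~\ref{p.strategies}, we get, for $z\in Z_m$,
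\begin{align*}
    v^\lambda(z)&\geq1-4\lambda m-2e^{-\sqrt K}&&\text{on $\Op(m,K)$},\\
    v^\lambda(z)&\leq2\lambda m+e^{-\sqrt K}&&\text{on $\Cl(m,K)$}.
\end{align*}
Similarly, Lemma~\ref{l.loss} gives $-\lambda C_z\leq v^\lambda(z)\leq1$. Since $\lambda m\to K^{-1/2}$ as $\lambda\to0$, we conclude as in Step~1.
\end{proof}

\section{The Hamilton--Jacobi equation}\label{s.hj}

We prove the analogue of Proposition~\ref{p.strategies} for \eqref{e.hj}. The lower bound uses the representation of the solution by a differential game. For the upper bound, we build a supersolution that is at most $2m$ on a thickening of the confining set, in the manner of state-constraint problems \cite{S}.

Let $I,J,q$ be as in Definition~\ref{d.game}, and let $G(x,\cdot,\cdot)$ be the payoff matrix there with both $\eta_1(z)$ and $\eta_2(z)$ replaced by $V(x)$. Inspecting the three rows, we find
\begin{align*}
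    \sH(x,p)=\max_{i\in I}\min_{j\in J}\big\{G(x,i,j)+q(i,j)\cdot(p-e_1-e_2)\big\}.
\end{align*}
Since $G$ is bounded and Lipschitz in $x$, the representation theorem of Evans and Souganidis \cite[Theorem~4.1]{ES}, applied to $u-\h$, states that
\begin{align}\label{e.ES}
    u(t,x)=\h(x)+\inf_\beta\sup_\alpha\int_0^tG\big(X_s,\alpha_s,\beta[\alpha]_s\big)\,\mathrm ds.
\end{align}
Here, $\alpha$ ranges over measurable $I$-valued controls, $\beta$ ranges over nonanticipating maps from these to measurable $J$-valued controls, and $X_s=x+\int_0^sq(\alpha_r,\beta[\alpha]_r)\,\mathrm dr$.

\begin{proposition}[Bounds on ladders]\label{p.hj}
We have $u(t,x)\leq\h(x)+t$ everywhere. For $z\in Z_m$ and $t\in[0,Km]$, we have
\begin{align*}
    u(t,z)\geq\h(z)+t-4m\quad\text{on $\Op(m,K)$},\qquad u(t,z)\leq2m\quad\text{on $\Cl(m,K)$}.
\end{align*}
\end{proposition}

\begin{proof}
The first bound follows from \eqref{e.ES} and $G\leq1$.

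\textit{Step~1 (open ladder).}
We view the paths $\pi^\pm$ from Lemma~\ref{l.open} as polygonal lines. Fix $\beta$, and take $\alpha=3$ until $X$ first hits one of these lines. During this time, $\h(X_s)$ decreases at unit speed. By the intermediate value theorem, the hitting time is at most $2m$.

Afterwards, we follow the line that was hit: if $X$ lies on its bond $(y,y+e_i)$ and differs from $y+e_i$, we take $\alpha=i$ until $X$ reaches $y+e_i$. As $\beta$ is nonanticipating, redefining $\alpha$ after a switching time does not alter the trajectory before that time. Traversing a whole bond takes time at least $1$, so finitely many switches define $\alpha$ on $[0,t]$. Since $V=1$ on open bonds, the integrand in \eqref{e.ES} equals $1$ after the hitting time. Hence, the integral is at least $t-4m$.

\textit{Step~2 (a barrier).}
Now assume $\Cl(m,K)$, and let $\cA$ and $z_*$ be given by Lemma~\ref{l.closed}. For a site $y$ and a bond $e$, let $B_y$ and $B_e$ be their closed $\frac14$-neighborhoods in $\R^2$ for the maximum norm. For distinct bonds $e,e'$, the set $B_e\cap B_{e'}$ equals $B_y$ if they share an endpoint $y$, and is empty otherwise.

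Let $A$ be the union of $B_e$ over all bonds $e$, open or closed, with both endpoints in $\cA$. Then $A$ is compact, $z\in A$, and $\h\leq2m$ on $A$. We claim that the following holds for $x\in A$ and all sufficiently small $s>0$:
\begin{enumerate}[label=(\roman*)]
    \item\label{i.A1} if $x\notin B_{z_*}$, then $x-se_j\in A$ for some $j\in\{1,2\}$ independent of $s$;
    \item\label{i.A2} if $V(x)>0$, then $x+se_1\in A$ and $x+se_2\in A$.
\end{enumerate}

For \ref{i.A1}, let $x\in B_e$, where $e=(y,y+e_i)$ has both endpoints in $\cA$. If $x\notin B_y$, we can take $j=i$. If $x\in B_y$, then $y\neq z_*$, and we take $j$ from Lemma~\ref{l.closed}~\eqref{i.backward}.

For \ref{i.A2}, note that $x$ lies in the interior of $B_e$ for some open bond $e=(y,y+e_i)$. If $y\in\cA$, then $B_e\subset A$ by Lemma~\ref{l.closed}~\eqref{i.forward}, and we are done. Otherwise, $x\in B_{e'}$ for a bond $e'\neq e$ with both endpoints in $\cA$. The common endpoint of $e$ and $e'$ must be $y'=y+e_i$, so that $x\in B_{y'}\subset A$. Since $x$ is interior to $B_e$, both coordinates of $x-y'$ are strictly less than $\frac14$. Hence, $x+se_1$ and $x+se_2$ belong to $B_{y'}$.

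We define
\begin{align*}
    \bar u(t,x)=\begin{cases}\min\{\h(x)+t,\,2m\},&x\in A,\\ \h(x)+t,&x\notin A.\end{cases}
\end{align*}
This function is lower semi-continuous and satisfies $\h(x)\leq\bar u(t,x)\leq\h(x)+t$.

\textit{Step~3 (supersolution).}
Suppose that $\bar u-\varphi$ has a local minimum at $(t,x)\in(0,Km)\times\R^2$ for a smooth $\varphi$, and set $p=\nabla\varphi(t,x)$. If $\bar u(t,x)=\h(x)+t$, then $(t',x')\mapsto\h(x')+t'-\varphi(t',x')$ also has a local minimum at $(t,x)$. In this case, $p=e_1+e_2$ and $\partial_t\varphi(t,x)=1\geq V(x)=\sH(x,p)$.

Otherwise, $x\in A$ and $\h(x)+t>2m$. Then $\bar u=2m$ at all points of $\R\times A$ near $(t,x)$. Hence, $\varphi$ has a local maximum relative to $\R\times A$ at $(t,x)$, and $\partial_t\varphi(t,x)=0$. Since
\begin{align*}
    \h(x)>2m-Km>\h(z_*)+\tfrac12,
\end{align*}
we have $x\notin B_{z_*}$, and \ref{i.A1} gives $M(p)\geq0$. If $V(x)>0$, then \ref{i.A2} gives $M(p)\leq0$. Therefore, both $-M(p)$ and $\min\{M(p),V(x)\}$ are nonpositive, and $\sH(x,p)\leq0=\partial_t\varphi(t,x)$.

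Thus, $\bar u$ is a supersolution of \eqref{e.hj} up to time $Km$. The functions $u-\h$ and $\bar u-\h$ are bounded on $[0,Km]\times\R^2$ and vanish at $t=0$, and $\sH$ is Lipschitz. The standard comparison principle (see \cite[Section~5]{B}) yields $u\leq\bar u$ for $t<Km$. Since $z\in A$ and $u$ is continuous, we obtain $u(t,z)\leq2m$ for $t\leq Km$.
\end{proof}

\section{Convergence on the line}\label{s.line}

In this section, we fix a nearest-neighbor percolation game on $\Z$. Starting from the discounted values along a subsequence, we construct a function $f$ that satisfies $\sT f\geq f+\gamma$ and is sublinear from above. After rounding and truncation, the increments of $f$ form an orbit of random maps of a finite set, and Lemma~\ref{l.maps} lets us pass from a subsequence of scales to all scales.

For $x\in\Z$ and $\alpha,\beta\in[-\infty,\infty]$, with the convention $0\cdot\infty=0$, we set
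\begin{align*}
    F_x(\alpha,\beta)=\max_{i\in I}\min_{j\in J}\big\{g(x,i,j)-\alpha\mathbf 1_{\{q(i,j)=-1\}}+\beta\mathbf 1_{\{q(i,j)=1\}}\big\}.
\end{align*}
This is nonincreasing in $\alpha$ and nondecreasing in $\beta$. For $f:\Z\to[-\infty,\infty)$ with $f(x)$ finite,
\begin{align}\label{e.F}
    (\sT f)(x)-f(x)=F_x\big(f(x)-f(x-1),\,f(x+1)-f(x)\big).
\end{align}
Let $[\alpha]$ denote the projection of $\alpha$ onto $[-4,4]$. For $\gamma\in[-2,2]$, we have
\begin{align}\label{e.trunc}
    F_x(\alpha,\beta)\geq\gamma\quad\Longleftrightarrow\quad F_x([\alpha],[\beta])\geq\gamma.
\end{align}
Indeed, since $|g|\leq1$, the projection does not change which entries in the definition of $F_x$ are at least $\gamma$.

\begin{proposition}[Convergence on the line]\label{p.line}
Almost surely, $v_n(0)$ and $v^\lambda(0)$ converge to the same limit as $n\to\infty$ and $\lambda\to0$.
\end{proposition}

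\begin{proof}
Fix a rational $\gamma\in[-2,2]$ and let $\delta$ be the reciprocal of a positive integer. In the first three steps, we show that almost surely
\begin{align}\label{e.goal}
    \limsup_{\lambda\to0}v^\lambda(0)>\gamma+2\delta\quad\Longrightarrow\quad\liminf_{n\to\infty}v_n(0)\geq\gamma.
\end{align}
Set $D=\delta\Z\cap[-4,4]$ and $E=D\cup\{5\}$. We define $\phi_x:E\to E$ by
\begin{align*}
    \phi_x(\alpha)=\min\big(\{\beta\in D:F_x(\alpha,\beta)\geq\gamma\}\cup\{5\}\big).
\end{align*}
These maps are nondecreasing and form a stationary sequence. We fix a realization of $g$ for which the conclusion of Lemma~\ref{l.maps} holds, both for these maps and for the corresponding maps of the game reflected by $x\mapsto-x$. We assume the left-hand side of \eqref{e.goal}.

\textit{Step~1 (rounding).}
Choose $\lambda_k\to0$ with $v^{\lambda_k}(0)\geq\gamma+2\delta$. Set $c_k=(1-\lambda_k)/\lambda_k$ and $u_k=c_kv^{\lambda_k}$. By \eqref{e.discount}, we have $\sT u_k-u_k=v^{\lambda_k}$. Define
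\begin{align*}
    f_k=\delta\lfloor u_k/\delta\rfloor,\qquad d_k(x)=[f_k(x+1)-f_k(x)]\in D.
\end{align*}
Since $u_k-\delta\leq f_k\leq u_k$, we have $\sT f_k-f_k\geq v^{\lambda_k}-\delta$. Hence, by \eqref{e.F} and \eqref{e.trunc},
\begin{align}\label{e.dk}
    F_x\big(d_k(x-1),d_k(x)\big)\geq\gamma\qquad\text{whenever $v^{\lambda_k}(x)\geq\gamma+\delta$}.
\end{align}
Passing to a subsequence, we may assume that $d_k(-1)$ and $d_k(0)$ do not depend on $k$.

\textit{Step~2 (minimal increments).}
Set $d(0)=d_k(0)$ and $d(x)=\phi_x(d(x-1))$ for $x\geq1$. With $\inf\emptyset=\infty$, let
\begin{align*}
    r=\inf\{x\geq0:d(x)=-4\},\qquad N_k=\inf\{x\geq1:v^{\lambda_k}(x)<\gamma+\delta\}.
\end{align*}
We claim that
\begin{gather}
    d(x)\in D\quad\text{for all integers $0\leq x\leq r$},\label{e.claim1}\\
    \limsup_{L\to\infty}\frac1L\sum_{x=0}^{L-1}d(x)\leq0\quad\text{if $r=\infty$}.\label{e.claim2}
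\end{gather}
For $1\leq x<N_k$, \eqref{e.dk} gives $\phi_x(d_k(x-1))\leq d_k(x)$. Since $\phi_x$ is nondecreasing, induction on $x$ yields
\begin{align}\label{e.domination}
    d(x)\leq d_k(x)\leq4,\quad\forall\,0\leq x<N_k.
\end{align}
If $r<N_k$ for some $k$, then $r$ is finite and the claim follows.

Otherwise, for all $k$ and $0\leq x<N_k$, we have $d_k(x)\geq d(x)>-4$, and thus $d_k(x)\leq f_k(x+1)-f_k(x)$. Summing over $x$, we get, for every integer $1\leq L\leq N_k$,
\begin{align}\label{e.sum}
    -4L\leq\sum_{x=0}^{L-1}d(x)\leq c_k\big(v^{\lambda_k}(L)-v^{\lambda_k}(0)\big)+\delta.
\end{align}
If $N_k=\infty$ for some $k$, then these sums are bounded above by $2c_k+\delta$, and the claim again follows. If every $N_k$ is finite, we take $L=N_k$. The right-hand side of \eqref{e.sum} is then at most $-\delta c_k+\delta$, which tends to $-\infty$. Hence, $N_k\to\infty$, and \eqref{e.claim1} follows from \eqref{e.domination}. Moreover, the averages in \eqref{e.claim2} are negative at $L=N_k$ for large $k$. Since they converge by Lemma~\ref{l.maps}, we obtain \eqref{e.claim2}.

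\textit{Step~3 (a subsolution).}
For $x\geq0$, we define
\begin{align*}
    f(x)=\begin{cases}\sum_{y=0}^{x-1}d(y),&x\leq r,\\-\infty,&x>r.\end{cases}
\end{align*}
Then $f(0)=0$ and $[f(x+1)-f(x)]=d(x)$ for all integers $0\leq x\leq r$. By \eqref{e.claim1}, the definition of $\phi_x$, \eqref{e.F} and \eqref{e.trunc}, we have $(\sT f)(x)\geq f(x)+\gamma$ for $1\leq x\leq r$. For $x>r$, this inequality is trivial.

We define $f$ on the negative integers by applying the same construction to the reflected game, whose initial increment is $-d_k(-1)$. Then $[f(0)-f(-1)]=d_k(-1)$ and $[f(1)-f(0)]=d_k(0)$, so \eqref{e.dk} gives the inequality at $x=0$ as well. In view of \eqref{e.claim2}, we have obtained
\begin{align*}
    \sT f\geq f+\gamma\quad\text{on $\Z$},\qquad\max_{|x|\leq n}f(x)=o(n).
\end{align*}
The operator $\sT$ preserves order and commutes with the addition of constants, and $(\sT^nf)(0)$ depends only on the values of $f$ on $[-n,n]$. Therefore,
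\begin{align*}
    n\gamma\leq(\sT^nf)(0)\leq nv_n(0)+\max_{|x|\leq n}f(x),
\end{align*}
which proves \eqref{e.goal}.

\textit{Step~4 (conclusion).}
Since there are countably many pairs $(\gamma,\delta)$, we deduce from \eqref{e.goal} that, almost surely,
\begin{align*}
    \limsup_{\lambda\to0}v^\lambda(0)\leq\liminf_{n\to\infty}v_n(0).
\end{align*}
The argument above is unchanged if $\max_i\min_j$ is replaced by $\min_i\max_j$ and $g$ by $-g$. This replaces $\sT$ by $f\mapsto-\sT(-f)$, and the values by $-v_n$ and $-v^\lambda$. Hence, almost surely, we also have $\limsup_{n\to\infty}v_n(0)\leq\liminf_{\lambda\to0}v^\lambda(0)$. The two inequalities give the result.
\end{proof}

\end{document}
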